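\documentclass[10pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, fullpage, enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\I{\mathcal{I}}
\def\PP{\mathcal{P}}
\def\CC{\mathcal{C}}

\begin{document}
\title{Circular Arrangements of the Integers with Polynomial or Prime Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $k$ and every sufficiently large $N$, the numbers $1,\dots,N$ can be placed around a circle so that any two neighbors add up to a perfect $k$-th power. This was known for squares. More generally, we determine the integer-valued polynomials that can take the place of $x^k$: the only obstructions are a single congruence and parity. We also count the arrangements up to a factor exponential in $N$. The proof allows prime inputs, and so it settles Filz's prime circle problem for all sufficiently large even $N$.
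\end{abstract}
\maketitle
\setlength{\parskip}{5pt}

\section{Introduction}

\subsection{Background}
Given $S\subseteq\Z$, an \emph{$S$-circle of order $N$} is a cyclic arrangement of $[1,N]=\{1,\dots,N\}$ in which the sum of any two neighbors lies in $S$. Equivalently, it is a Hamilton cycle in the graph on $[1,N]$ that joins distinct $x$ and $y$ when $x+y\in S$. We write $\CC_S(N)$ for the number of these cycles.

In 1982, Filz \cite{Filz} asked whether the set $\PP$ of primes admits a circle of every even order (see also \cite[C1]{Guy}). One example is $1,2,3,8,5,6,7,4$. The corresponding question for squares is known as the square-sum problem. Its versions for cubes, triangular numbers and other polynomial sequences are discussed by Berlekamp and Guy \cite{BG}.

\subsection{Partial results and related methods}
Gerbicz \cite{Ger} showed by a recursive construction, with computer-generated initial data, that the squares admit a circle of every order $N\geq32$. We know of no corresponding result for any higher power. For primes, Greenfield and Greenfield \cite{GG} deduced from Bertrand's postulate that the graph has a perfect matching when $N$ is even. Chen, Fu and Guo \cite{CFG} used bounded gaps between primes to obtain prime circles of infinitely many orders.

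There is also a general theory of Hamilton cycles in sparse pseudorandom graphs, running from Krivelevich and Sudakov \cite{KS} to Ferber, Han, Mao and Vershynin \cite{FHMV} and Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS}. The hypotheses of those theorems force an edge between any two sets above a small fixed density, whereas our graphs have large empty pieces. For instance, no number that is $1$ modulo $16$ can be added to one that is $2$ modulo $16$ to give a fourth power. The graphs defined by higher powers are also far from regular.

\subsection{Main results}
Throughout, $h\in\Q[x]$ is a polynomial of degree $k\geq1$ with positive leading coefficient and $h(\Z)\subseteq\Z$. Implied constants may depend on $h$.

\begin{theorem}\label{main1}
Let $S=h(\N)$ and $g=\gcd\{s-s':s,s'\in S\}$. For all sufficiently large $N$, an $S$-circle of order $N$ exists if and only if
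\begin{enumerate}[(i)]
\item $g=1$, or
\item $g=2$, the elements of $S$ are odd, and $N$ is even.
\end{enumerate}
In these cases $\CC_S(N)^{1/N}\asymp N^{1/k}$. In particular, for every $k$, the $k$-th powers admit circles of all sufficiently large orders.
\end{theorem}

For prime inputs, let $g$ be the largest modulus for which all but finitely many of the values $h(p)$ lie in one residue class. We check in Section \ref{local} that it exists.

\begin{theorem}\label{main2}
Let $S=h(\PP)$. Suppose that $g=1$, or that $g=2$, $h(p)$ is odd for large $p$, and $N$ is even. Then for all sufficiently large $N$,
$$\CC_S(N)^{1/N}\asymp N^{1/k}/\log N.$$
In particular, there are prime circles of all sufficiently large even orders.
\end{theorem}

The two ends of a linear arrangement can also be prescribed. In Section \ref{ends} we apply this to the prime pyramid problem from \cite[C1]{Guy}.

\subsection{Lower bounds and remaining questions}
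Some lower bound on $N$ is needed in Theorem \ref{main1}. For $k$-th powers, the vertex $N$ has two neighbors only if $N<t^k<(t+1)^k<2N$ for some $t$. This forces $t>k$, and hence $N>k^k/2$. We do not obtain an explicit threshold in either theorem, and our proof of Theorem \ref{main2} uses the ineffective Siegel--Walfisz theorem. Filz's question therefore remains open for finitely many orders.

\section{Preliminaries}

\subsection{Notation}
We write $e(\theta)=e^{2\pi i\theta}$. For a matrix $W$, the symbol $\|W\|$ denotes the Euclidean operator norm, $W_{U\times T}$ is the submatrix with rows $U$ and columns $T$, and $W(U,T)$ is the sum of its entries. We let $J_n$ be the $n\times n$ matrix with all entries $1/n$. The \emph{graph of} a nonnegative matrix is the bipartite graph joining a row to a column when the corresponding entry is positive.

We treat both theorems together. Either $\I=\N$ and $\nu(t)=1$, or $\I=\PP$ and $\nu(t)=1_{\PP}(t)\log t$. In both cases $g$ denotes the largest modulus for which $h$ is eventually constant on $\I$. When $\I=\N$, periodicity shows that this agrees with the definition in Theorem \ref{main1}.

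\subsection{Local averages}\label{local}
Fix $D\in\N$ with $f=Dh\in\Z[x]$. The class of $h(t)$ modulo $q$ depends only on the class of $t$ modulo $Dq$. Call every residue class \emph{admissible} if $\I=\N$, and only the reduced classes if $\I=\PP$.

For a rational $\theta$ with denominator $q$, let $G(\theta)$ be the average of $e(h(t)\theta)$ over the admissible classes $t$ modulo $Dq$. The average is unchanged if $q$ is replaced by a multiple. The following decay is classical. We prove it by separating off the zeros of the derivative, as in Rice \cite[Lemma 4.3]{Rice}.

\begin{proposition}\label{decay}
We have $G(b/q)\to0$ as $q\to\infty$, uniformly over $(b,q)=1$.
\end{proposition}

\begin{proof}
By the Chinese Remainder Theorem, $G(b/q)=\prod_{p\mid q}G_p$. Here $G_p$ is the average of $e(b_pf(t)/p^j)$ over the admissible classes modulo $p^j$, where $p^j$ exactly divides $Dq$ and $p\nmid b_p$. Each factor has modulus at most $1$, so it is enough to show that $G_p\to0$ as $p^j\to\infty$.

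If $j=1$ and $p$ is large, Weil's bound gives $|G_p|\leq((k-1)\sqrt p+1)/(p-1)$. If $j\geq2$, put $i=\lfloor j/2\rfloor$. The shift $t\mapsto t+p^{j-i}u$ preserves admissibility, and
$$f(t+p^{j-i}u)\equiv f(t)+p^{j-i}uf'(t)\pmod{p^j}.$$
Averaging over $u$ shows that $|G_p|$ is at most the proportion of admissible $t$ with $p^i\mid f'(t)$. For large $p$, this is at most $(k-1)/(p-1)$. For fixed $p$, it tends to $0$ as $i\to\infty$, because $f'$ has finitely many $p$-adic zeros.
\end{proof}

For $(b,q)=1$, we have $|G(b/q)|=1$ exactly when $h$ is eventually constant modulo $q$ on $\I$. (For primes this uses Dirichlet's theorem.) Such moduli are bounded by Proposition \ref{decay}, and they are closed under least common multiples. Hence $g$ exists and is divisible by all of them. A second application of the proposition gives
\begin{equation}\label{lambda}
\lambda:=\sup\{|G(\theta)|:\theta\in\Q,\ g\theta\notin\Z\}<1.
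\end{equation}

\subsection{Weights}\label{weights}
Fix $t_0\in\N$ so that $h$ and $h'$ are positive and nondecreasing on $[t_0,\infty)$, and $h(t)$ is constant modulo $g$ for $t\in\I$ with $t\geq t_0$. Define
$$w(h(t))=\nu(t)h'(t)\qquad(t\in\N,\ t\geq t_0),$$
and let $w$ vanish elsewhere. The factor $h'(t)$ is familiar from work on polynomial differences in dense sets (see \cite{Lucier}, \cite{Rice}). Here it makes the weighted degrees nearly equal.

Suppose that $g=1$, or that $g=2$ and $w$ is supported on odd numbers. We split $[1,2n]$ into two progressions $X,Y$ of length $n$ and common difference $g$. If $g=1$, these are $[1,n]$ and $[n+1,2n]$. If $g=2$, they are the odd and the even numbers. Put
\begin{equation}\label{Wdef}
W(x,y)=\frac{w(x+y)}{gn}\qquad(x\in X,\ y\in Y).
\end{equation}

\subsection{Two facts about matrices}
We use the matrix Chernoff inequality for sampling without replacement.

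\begin{lemma}[Theorem 2.2 in \cite{Tropp}]\label{chernoff}
Let $M_1,\dots,M_r$ be positive semidefinite $d\times d$ matrices of norm at most $K$. Let $I$ be a uniformly random $m$-element subset of $[1,r]$, and put $\mu=\frac mr\|\sum_iM_i\|$. For $0<\delta<1$,
$$\Pr\Big(\Big\|\sum_{i\in I}M_i\Big\|\geq(1+\delta)\mu\Big)\leq d\,e^{-\delta^2\mu/3K}.$$
If $d=1$, then also $\Pr(\sum_{i\in I}M_i\leq(1-\delta)\mu)\leq e^{-\delta^2\mu/2K}$.
\end{lemma}

In the upper tail we may replace $\mu$ by any $\mu'\geq\mu$, provided that we replace $K$ by $K+\mu'/m$. To see this, add $(\mu'-\mu)/m$ times the identity to every $M_i$.

\begin{proposition}\label{match}
Let $0<\gamma<1$, $\epsilon=\gamma/100$ and $m\geq2$. Let $R$ be a nonnegative $m\times m$ matrix with entries at most $\rho$, with row and column sums within $2\epsilon$ of $1$, and with $\|R-J_m\|\leq1-\gamma+2\epsilon$. Then the graph of $R$ has at least $(\gamma/(9e\rho))^m$ perfect matchings.
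\end{proposition}

\begin{proof}
Let $U$ be a set of rows and $T$ a set of columns, both of size $\sigma m$ with $\sigma\leq1/2$. The vectors $1_U-\sigma$ and $1_T-\sigma$ have mean zero and squared length $\sigma(1-\sigma)m$. Therefore
$$R(U,T)-(1+6\epsilon)\sigma^2m\leq(1_U-\sigma)^{\top}R(1_T-\sigma)\leq(1-\gamma+2\epsilon)\sigma(1-\sigma)m.$$
Thus $R(U,T)\leq(1-\gamma/2+4\epsilon)\sigma m$, and so both $R(U,T^c)$ and $R(U^c,T)$ are at least $\gamma\sigma m/3$.

Now let $U,T$ be arbitrary with $|U|+|T|=m+j$ and $j>0$. Both sets have at least $j$ elements. Shrink the smaller one to size $\min\{|U|,|T|,\lfloor m/2\rfloor\}\geq j/3$, and shrink the other so that the sizes add up to $m$. The preceding estimate gives $R(U,T)\geq\gamma j/9$.

Consider the network with capacity $1$ from a source to each row, capacities $9R/\gamma$ from rows to columns, and capacity $1$ from each column to a sink. We have just shown that every cut has capacity at least $m$. By the max-flow min-cut theorem, there is a doubly stochastic matrix $R'\leq9R/\gamma$. The Egorychev--Falikman theorem \cite{Ego}, \cite{Fal} says that every doubly stochastic $m\times m$ matrix has permanent at least $m!/m^m\geq e^{-m}$. Each perfect matching contributes at most $(9\rho/\gamma)^m$ to the permanent of $R'$, and the claim follows.
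\end{proof}

\section{The Switching Method: Proof of Theorems \ref{main1} and \ref{main2}}

\subsection{Overview of the argument}
The circle method shows that the large singular values of $W$ come from the local averages $G(\theta)$. These need not be small, but (\ref{lambda}) keeps all except the first away from $1$. We turn this gap into Hamilton paths in two phases.

\begin{quotation}
\noindent\textbf{Phase 1} (The switches). We choose small random sets $A\subseteq X$ and $B\subseteq Y$ of equal size. Using random walks, we attach to them a chain of switches, each of which can be traversed in two ways.

\medskip
\noindent\textbf{Phase 2} (The layers). We divide the unused vertices into random layers of size $|A|$. Perfect matchings between consecutive layers form paths from $A$ to $B$. However these paths pair up their ends, the switches can be set so that everything joins into one path.
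\end{quotation}

The combinatorial ideas come from earlier work. Hyde, Morrison, M\"uyesser and Pavez-Sign\'e \cite{HMMP} combine a sorting network with matchings between layers. Our switch is a variant of the zigzag absorbers used by Montgomery \cite{Mont}, and the inheritance of spectral bounds by random subsets is central to \cite{FHMV}. Lemma \ref{graph} below is also close to a theorem of Brada\v{c} and Janzer \cite{BJ} on regular graphs with weak expansion. We give a complete proof of the weighted counting statement that we need.

\subsection{Reduction to two key lemmas}
The first lemma contains all of the arithmetic, and is proved in Section \ref{expsums}. Write $\Delta_n=n^{1/k}$ if $\I=\N$, and $\Delta_n=n^{1/k}/\log n$ if $\I=\PP$.

\begin{lemma}\label{arith}
We have
\begin{equation}\label{mass}
\sum_{s\leq T}w(s)=(1+o(1))T\qquad(T\to\infty).
\end{equation}
The matrix $W$ in (\ref{Wdef}) has entries $O(1/\Delta_n)$, and its row and column sums are uniformly $1+o(1)$. For large $n$ it satisfies $\|W-J_n\|\leq1-\gamma$, where $\gamma=(1-\lambda)/2$.
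\end{lemma}

\begin{lemma}\label{graph}
Let $0<c,\gamma<1$ and $\epsilon=\gamma/100$, and let $n$ be sufficiently large in terms of $c$ and $\gamma$. Let $X,Y$ be disjoint sets of size $n$, and let $W$ be a nonnegative $X\times Y$ matrix such that
\begin{enumerate}[(i)]
\item every entry is at most $1/\Delta$, where $\Delta\geq n^c$;
\item every row and column sum is within $\epsilon$ of $1$;
\item $\|W-J_n\|\leq1-\gamma$.
\end{enumerate}
Then for all $x_0\in X$ and $y_0\in Y$, the graph of $W$ has at least $(\gamma\Delta/100)^{2n}$ Hamilton paths from $x_0$ to $y_0$.
\end{lemma}

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}
We begin with necessity in Theorem \ref{main1}. All elements of $S$ lie in one class $r$ modulo $g$, so the residues around an $S$-circle alternate between some $a$ and $r-a$. For $N\geq3$, this forces $g\leq2$. If $g=2$, both parities must occur, so $r$ is odd and $N$ is even.

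For sufficiency, let $n=\lfloor N/2\rfloor$. By Lemma \ref{arith}, we may apply Lemma \ref{graph} to (\ref{Wdef}) with $c=1/(2k)$ and $\Delta\asymp\Delta_n$.

If $N$ is even, choose $x_0,y_0$ with $W(x_0,y_0)>0$. Every Hamilton path between them closes up to an $S$-circle. If $N$ is odd, then $g=1$. By (\ref{mass}), each of the intervals $(N,N+n]$ and $(N+n,N+2n]$ meets $S$. Hence $N$ has neighbors $x_0\in X$ and $y_0\in Y$, and every Hamilton path of $[1,2n]$ between them closes up through $N$.

In both cases $\CC_S(N)^{1/N}\gg\Delta_n$. The matching upper bound holds because every vertex has at most $|S\cap[1,2N]|\ll\Delta_n$ neighbors. \qed

\subsection{Connecting paths}
For the rest of this section we assume the hypotheses of Lemma \ref{graph}, and asymptotic notation may depend on $c$ and $\gamma$. Put
$$V=X\cup Y,\qquad L=\lceil(\log n)^2\rceil,\qquad m=\lceil n^{1-c/2}\rceil,\qquad\tau=m/n,\qquad\omega=2n^{-c}.$$
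Extend $W$ symmetrically to $V\times V$, with zero entries inside each side. Let $d(u)=W(u,V)$, and consider the random walk with transition probabilities $P(u,v)=W(u,v)/d(u)$. By (i), (ii) and reversibility,
\begin{equation}\label{short}
P^t(u,v)\leq\omega\quad\text{and}\quad P^t(u,v)\leq2P^t(v,u)\qquad(t\geq1).
\end{equation}

Say that $t$ has the \emph{correct parity} for $(u,v)$ if it is even exactly when $u$ and $v$ lie on the same side. The $X\times Y$ matrix $W(x,y)/\sqrt{d(x)d(y)}$ has largest singular value $1$, with singular vectors proportional to $\sqrt d$. By (iii), it is within $(1-\gamma)/(1-\epsilon)\leq1-\gamma/2$ of a matrix of rank one, so its other singular values are at most $1-\gamma/2$. For $t$ of the correct parity, it follows that
$$\Big|P^t(u,v)-\frac{d(v)}{W(X,Y)}\Big|\leq2(1-\gamma/2)^t.$$
Consequently,
\begin{equation}\label{mix}
\frac1{2n}\leq P^t(u,v)\leq\frac2n\qquad(t\geq L\text{ of the correct parity}).
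\end{equation}
For the other parity, $P^t(u,v)=0$.

Define the \emph{load} of $Z\subseteq V$ to be $\ell(Z)=\max_uP(u,Z)$. Conditioning on the penultimate step shows that $P^t(u,Z)\leq\ell(Z)$ for all $t\geq1$.

\begin{proposition}\label{connect}
Suppose that $\ell(Z)\leq\eta$, where $n^{-c/2}\leq\eta\leq L^{-3}$. Let $(u_i,v_i)$ be a list of pairs of distinct vertices of $Z$ in which each vertex occurs at most twice, and let $t_i\in[2L,3L]$ have the correct parity for $(u_i,v_i)$. Then there are paths of length $t_i$ from $u_i$ to $v_i$ whose interiors are disjoint from each other and from $Z$, and whose union with $Z$ has load at most $500L\eta$.
\end{proposition}

\begin{proof}
First consider one pair $(u,v)$ and its length $t$. Let $\xi_0,\dots,\xi_t$ be the walk started at $u$ and conditioned to end at $v$. For $0<j<t$, at least one of $j$ and $t-j$ is $L$ or more. Hence (\ref{short}) and (\ref{mix}) give
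\begin{equation}\label{bridge}
\Pr(\xi_j=z)=\frac{P^j(u,z)P^{t-j}(z,v)}{P^t(u,v)}\leq8\big(P^j(u,z)+P^{t-j}(v,z)\big).
\end{equation}
In the same way, for $0<j<j'<t$,
$$\Pr(\xi_j=\xi_{j'})\leq\frac{P^{t-(j'-j)}(u,v)\max_zP^{j'-j}(z,z)}{P^t(u,v)}\leq4\omega,$$
since one factor in the numerator is at most $2/n$ and the other is at most $\omega$.

Suppose that $Z'\supseteq Z$ has load at most $500L\eta$. The probability that the interior of the walk repeats a vertex or meets $Z'$ is then $O(L^2\omega+L^2\eta)$, which is less than $1/2$.

We choose the paths in turn. At each step, let $Z'$ consist of $Z$ and the paths already chosen. If $\ell(Z')>500L\eta$, stop. Otherwise take the next walk, conditioned on its interior having no repeated vertex and avoiding $Z'$.

Fix $a\in V$. Let $\zeta_i$ be the sum of $P(a,z)$ over the interior vertices $z$ of the $i$-th path, and set $\zeta_i=0$ if the process has stopped. Then $0\leq\zeta_i\leq K:=3L\omega$. The extra conditioning at most doubles probabilities. By (\ref{bridge}) and (\ref{short}), the expectation of $\zeta_i$ given the past is therefore at most
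$$\mu_i=32\sum_{j=1}^{3L}\big(P^{j+1}(a,u_i)+P^{j+1}(a,v_i)\big).$$
Each vertex of $Z$ occurs at most twice in the list, so $\sum_i\mu_i\leq192L\eta$. Since $e^x\leq1+2x$ on $[0,1]$, we obtain $\mathbb E\exp(\sum_i\zeta_i/K)\leq\exp(384L\eta/K)$. Markov's inequality gives
$$\Pr\Big(\sum_i\zeta_i>400L\eta\Big)\leq\exp(-16L\eta/K)\leq\exp(-n^{c/2}).$$
With positive probability, this event occurs for none of the $2n$ vertices $a$. In that case the load never exceeds $\eta+400L\eta$, so the process runs to completion.
\end{proof}

\subsection{Random layers}
Let $E=W-J_n$, regarded as an $X\times Y$ matrix. Call an $m$-element set $T\subseteq Y$ \emph{typical} if
$$|W(x,T)-\tau|\leq2\epsilon\tau\quad\text{for all }x\in X,\qquad\text{and}\qquad\|E_{X\times T}\|\leq(1-\gamma+\epsilon)\sqrt\tau.$$
Typical subsets of $X$ are defined symmetrically.

\begin{proposition}\label{layers}
Suppose that $|Z|\leq n/L$ and $\ell(Z)\leq1/L$. Each of the following holds with probability $1-O(n^{-2})$, also with $X$ and $Y$ interchanged.
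\begin{enumerate}[(a)]
\item A uniformly random $m$-element set $T\subseteq Y\setminus Z$ is typical.
\item For any fixed typical set $T\subseteq Y$, a uniformly random $m$-element set $U\subseteq X\setminus Z$ has at least $(\gamma\tau\Delta/(9e))^m$ perfect matchings to $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma \ref{chernoff} three times, with a small $\delta$ depending only on $\gamma$. Each time, the exponent in the failure probability has size $\gg n^{c/2}$.

For fixed $x$, the mean of $W(x,T)$ is $(d(x)+o(1))\tau$, and each summand is at most $n^{-c}$. The scalar case and a union bound over $x$ give the first condition of typicality.

Next let $E_y$ be the column of $E$ indexed by $y$. Then
$$\|E_y\|^2\leq\sum_xW(x,y)^2+\frac1n\leq3n^{-c},\qquad\|E_{X\times T}\|^2=\Big\|\sum_{y\in T}E_yE_y^{\top}\Big\|.$$
The mean of this matrix sum has norm at most $(1+o(1))(1-\gamma)^2\tau$. The upper tail with $\mu'=(1-\gamma+\epsilon/2)^2\tau$ completes the proof of (a).

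For (b), every row of $E_{X\times T}$ has squared length at most $3n^{-c}\tau$, by typicality. Apply the same argument to these rows, with $\mu'=(1-\gamma+3\epsilon/2)^2\tau^2$. With the required probability,
$$\|E_{U\times T}\|\leq(1-\gamma+2\epsilon)\tau,$$
and $U$ is typical by (a). Proposition \ref{match} now applies to $R=W_{U\times T}/\tau$, with $\rho=1/(\tau\Delta)$.
\end{proof}

\subsection{The two phases: Proof of Lemma \ref{graph}}
Apply Proposition \ref{layers}(a) with $Z=\{x_0,y_0\}$ to choose typical sets
$$A=\{a_1,\dots,a_m\}\subseteq X\setminus\{x_0\},\qquad B=\{b_1,\dots,b_m\}\subseteq Y\setminus\{y_0\}.$$
The set $A\cup B\cup\{x_0,y_0\}$ has load at most $2\tau$.

\noindent\emph{Building the switches.} By Proposition \ref{connect}, we can join each $a_i$ to $b_i$ by two paths
$$a_i,u_{i,1},\dots,u_{i,2L},b_i\qquad\text{and}\qquad a_i,v_{i,1},\dots,v_{i,2L},b_i.$$
All their interior vertices are new and distinct, and the total load is now at most $1000L\tau$. Write $p_i=u_{i,1}$ and $q_i=v_{i,1}$. These vertices lie in $Y$. A second application of the proposition supplies the following paths, again with new and disjoint interiors:
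\begin{itemize}
\item a \emph{rung} of length $2L$ from $u_{i,j}$ to $v_{i,j}$, for $1\leq i\leq m$ and $2\leq j\leq2L$;
\item a \emph{link} from $q_i$ to $p_{i+1}$, for $1\leq i<m$, whose length we may choose to be $2L$ or $2L+2$;
\item a link of length $2L+1$ from $x_0$ to $p_1$, and a link of length $2L$ from $q_m$ to $y_0$.
\end{itemize}
Let $Z$ be the set of all vertices used so far. Then $|Z|=O(mL^2)$ and $\ell(Z)=O(\tau L^2)$, so $Z$ satisfies the hypotheses of Proposition \ref{layers}.

The $i$-th \emph{switch} consists of the two paths from $a_i$ to $b_i$ together with their rungs. Its \emph{terminals} are $a_i,b_i,p_i,q_i$. It has two \emph{settings}, each of which partitions its vertices into two paths.

In the first setting, one path is the edge $a_ip_i$. The other starts at $q_i$, steps to $v_{i,2}$, crosses the rung to $u_{i,2}$, steps to $u_{i,3}$, crosses the next rung, and continues in this way. After the last rung it steps to $b_i$. The second setting is the mirror image, consisting of the edge $a_iq_i$ and a zigzag from $p_i$ to $b_i$.

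Put every switch in its first setting. Together with the links, this partitions $Z$ into a path from $x_0$ to $a_1$, paths from $b_i$ to $a_{i+1}$ for $i<m$, and a path from $b_m$ to $y_0$. The first has one extra vertex in $X$, the last has one extra vertex in $Y$, and the others are balanced. Hence
$$|X\setminus Z|=|Y\setminus Z|=:n'.$$
Each link that we lengthen from $2L$ to $2L+2$ lowers $n'$ by one, and we may lengthen any number of them from $0$ to $m-1$. We choose the lengths in advance so that $n'=rm$ for an integer $r$.

\noindent\emph{Covering the other vertices.} Take independent, uniformly random ordered partitions
$$X\setminus Z=U_1\cup\dots\cup U_r,\qquad Y\setminus Z=T_1\cup\dots\cup T_r$$
into sets of size $m$. By Proposition \ref{layers} and a union bound, with probability at least $1/2$ every two consecutive sets in the list
$$A,\ T_1,\ U_1,\ T_2,\ \dots,\ T_r,\ U_r,\ B$$
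have at least $(\gamma\tau\Delta/(9e))^m$ perfect matchings between them. Any choice of these matchings gives a \emph{covering}, by which we mean $m$ disjoint paths from $A$ to $B$ whose interiors partition $V\setminus Z$.

\noindent\emph{Setting the switches.} Fix a covering, and add an auxiliary edge $x_0y_0$. For any settings of the switches, the paths inside the switches, the links, the covering and the auxiliary edge form a spanning union of disjoint cycles. Every one of these cycles contains a terminal. Choose settings that minimize the number of cycles.

Suppose that the two paths inside some switch lie on different cycles. Removing them opens these cycles into two paths, and the other setting joins those two paths into one cycle. This contradicts minimality. So all four terminals of each switch lie on one cycle. The link from $q_i$ to $p_{i+1}$ shows that this cycle is the same for consecutive switches. There is therefore only one cycle, and deleting the auxiliary edge leaves a Hamilton path from $x_0$ to $y_0$.

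\noindent\emph{Counting.} The covering can be recovered from the Hamilton path, since it consists of the edges with an end outside $Z$. The covering in turn determines the layers and the matchings. There are $(n'!/m!^r)^2\geq(r/e)^{2n'}$ pairs of ordered partitions. Since $\tau\Delta\to\infty$ and $r\tau=n'/n\to1$, the number of Hamilton paths is at least
$$\frac12\Big(\frac re\Big)^{2n'}\Big(\frac{\gamma\tau\Delta}{9e}\Big)^{2n'}\geq\frac12\Big(\frac{\gamma\Delta}{70}\Big)^{2n-|Z|}.$$
Conditions (i) and (ii) imply $\Delta\leq2n$, and we have $|Z|\log n=o(n)$. The last expression is thus at least $(\gamma\Delta/100)^{2n}$ for large $n$. \qed

\section{Exponential Sum Estimates}\label{expsums}

It remains to prove Lemma \ref{arith}. We return to the notation of Sections \ref{local} and \ref{weights}, and put
$$F_T(\theta)=\sum_{s\leq T}w(s)e(s\theta),\qquad K_T(\theta)=\sum_{1\leq s\leq T}e(s\theta).$$
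We use the estimates of Weyl, Vinogradov and Hua in the following standard form, where $\|\cdot\|_{\mathbb T}$ denotes distance to the nearest integer. For $\I=\N$, see \cite[Proposition 4.3]{GT}. For $\I=\PP$, it is \cite[Theorem 10]{Hua} combined with Dirichlet's approximation theorem and partial summation (see also \cite[Chapter 25]{Dav} for $k=1$).

\begin{lemma}\label{weyl}
For every $k\geq1$ there is a constant $C$ with the following property. Let $M$ be sufficiently large, and let $\phi(t)=\alpha t^k+\cdots$ be a real polynomial of degree at most $k$. If
$$\Big|\sum_{t\leq M}\nu(t)e(\phi(t))\Big|\geq\frac M{\log M},$$
then some positive integer $q\leq(\log M)^C$ satisfies $\|q\alpha\|_{\mathbb T}\leq(\log M)^CM^{-k}$.
\end{lemma}

Let $H=(\log T)^{C+k+1}$. The \emph{major arcs} consist of the $\theta=b/q+\beta$ with $(b,q)=1$, $q\leq H$ and $|\beta|\leq H/T$. The remaining $\theta$ form the \emph{minor arcs}.

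\begin{lemma}\label{arcs}
Uniformly on the major arcs, $F_T(\theta)=G(b/q)K_T(\beta)+o(T)$. Uniformly on the minor arcs, $F_T(\theta)=o(T)$.
\end{lemma}

\begin{proof}
Define $M\geq t_0$ by $h(M)=T$, so that $M\asymp T^{1/k}$ and $Mh'(M)\ll T$.

On a major arc, split the inputs into classes modulo $Dq$, using the Siegel--Walfisz theorem \cite[Chapter 22]{Dav} if $\I=\PP$. This gives
$$\sum_{t\leq u}\nu(t)e(h(t)b/q)=G(b/q)u+O(M/H^2)\qquad(u\leq M).$$
On $[t_0,M]$, the supremum and the total variation of $h'(u)e(\beta h(u))$ are both $O(h'(M)(1+|\beta|T))$. Partial summation and the substitution $v=h(u)$ yield
$$F_T(\theta)=G(b/q)\int_{h(t_0)}^Te(\beta v)\,dv+O(T/H).$$
The integral equals $K_T(\beta)+O(H)$, which proves the first assertion.

For any $\theta$, the monotonicity of $h'$ gives
$$|F_T(\theta)|\ll h'(M)\Big(1+\max_{u\leq M}\Big|\sum_{t\leq u}\nu(t)e(h(t)\theta)\Big|\Big).$$
If $u\leq M/\log M$, the inner sum is $O(M/\log M)$. Suppose that it has modulus at least $u/\log u$ for some larger $u\leq M$. The leading coefficient of $h$ is a fixed nonzero rational, so Lemma \ref{weyl} places $\theta$ within $O((\log T)^{C+k}/T)$ of a rational with denominator $O((\log T)^C)$. For large $T$, this means that $\theta$ lies on a major arc. Hence $F_T(\theta)\ll T/\log T$ on the minor arcs.
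\end{proof}

We can now replace $w$ by a periodic function.

\begin{lemma}\label{model}
For every $\delta>0$ there is an even $Q\in\N$ such that the function
$$w_Q(s)=\sum_{b=0}^{Q-1}G(b/Q)e(-bs/Q)$$
satisfies, for all sufficiently large $T$,
$$\sup_\theta\Big|\sum_{1\leq s\leq T}(w(s)-w_Q(s))e(s\theta)\Big|\leq\delta T.$$
\end{lemma}

\begin{proof}
By Proposition \ref{decay}, we can choose an even $Q$ such that $|G(b/q)|\leq\delta/2$ whenever $(b,q)=1$ and $q\nmid Q$. The exponential sum of $w_Q$ is
$$\widetilde F_T(\theta)=\sum_{b=0}^{Q-1}G(b/Q)K_T(\theta-b/Q).$$
We compare it with Lemma \ref{arcs}, using $|K_T(\beta)|\leq1/\|\beta\|_{\mathbb T}$.

On a major arc with $q\mid Q$, both $F_T$ and $\widetilde F_T$ equal $G(b/q)K_T(\beta)+o(T)$. On a major arc with $q\nmid Q$, the point $\theta$ is at least $1/(2QH)$ from every multiple of $1/Q$. There $\widetilde F_T=o(T)$ and $|F_T|\leq\delta T/2+o(T)$. On the minor arcs, $\theta$ is at least $H/T$ from every such multiple, and both sums are $o(T)$.
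\end{proof}

\subsection{Proof of Lemma \ref{arith}}
Taking $\theta=0$ in Lemma \ref{arcs} gives (\ref{mass}). Each row or column sum of $W$ is $1/(gn)$ times the total weight of an interval of length $gn$ inside $[1,4n]$. When $g=2$, this uses the fact that $w$ vanishes on even numbers. These sums are therefore uniformly $1+o(1)$. The bound on the entries follows directly from the definition of $w$.

Apply Lemma \ref{model} with $\delta=(1-\lambda)/10$ and $T=4n$, and put $W_Q(x,y)=w_Q(x+y)/(gn)$. For vectors $u$ on $X$ and $v$ on $Y$, orthogonality gives
$$u^{\top}(W-W_Q)v=\frac1{gn}\int_0^1\big(F_T(\theta)-\widetilde F_T(\theta)\big)\sum_xu(x)e(-x\theta)\sum_yv(y)e(-y\theta)\,d\theta.$$
By the Cauchy--Schwarz inequality and Parseval's identity, $\|W-W_Q\|\leq4\delta$.

If $g=2$, then $G(\theta+1/2)=-G(\theta)$ and $x+y$ is always odd. The terms $b$ and $b+Q/2$ in $w_Q(x+y)$ are thus equal. In either case,
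$$W_Q=\sum_{0\leq b<Q/g}G(b/Q)\,\phi_b\psi_b^{\top},\qquad\phi_b(x)=\frac{e(-bx/Q)}{\sqrt n},\quad\psi_b(y)=\frac{e(-by/Q)}{\sqrt n}.$$
The term $b=0$ is $J_n$, and by (\ref{lambda}) every other coefficient has modulus at most $\lambda$. Since $X$ is a progression of difference $g$, the unit vectors $\phi_b$ have pairwise inner products $O_Q(1/n)$. The same holds for the $\psi_b$. It follows that $\|W_Q-J_n\|\leq\lambda+o(1)$, and so
$$\|W-J_n\|\leq\lambda+4\delta+o(1)\leq1-\frac{1-\lambda}2$$
for large $n$. \qed

\section{Prescribed Ends: The Prime Pyramid}\label{ends}

The $N$-th row of a \emph{prime pyramid} is an ordering of $[1,N]$ that begins with $1$, ends with $N$, and has all consecutive sums prime \cite[C1]{Guy}. Since Lemma \ref{graph} allows arbitrary ends, it shows that at most finitely many rows can fail to exist.

\begin{theorem}
The $N$-th row of a prime pyramid exists for every sufficiently large $N$.
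\end{theorem}

\begin{proof}
Take $h(x)=x$, $\I=\PP$ and $n=\lfloor N/2\rfloor$. Then $g=2$, so $X$ and $Y$ are the odd and even numbers in $[1,2n]$. If $N$ is even, apply Lemmas \ref{arith} and \ref{graph} with $x_0=1$ and $y_0=N$. If $N$ is odd, Bertrand's postulate gives a prime $p$ with $N<p<2N$. Apply the same lemmas with $x_0=1$ and $y_0=p-N$, and append $N$ to the resulting path.
\end{proof}

\end{document}
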